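\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sgn}{\mathsf{sign}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ind}[1]{1\{#1\}}

\title{How linear is a weighted majority vote?\\
Every halfspace has weight at least $0.63$ on degrees zero and one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A weighted majority vote is a nonlinear function of the ballots, but a linear function explains much of it. Benjamini, Kalai, and Schramm conjectured in 1999 that its Fourier weight on degrees zero and one is always at least $2/\pi=0.6366\ldots$, the limiting value for simple majority. The best bound in the literature is $0.551$. We prove the bound $0.63$ for every number of voters, every choice of weights, and every threshold, which reduces the remaining gap by more than a factor of twelve. The usual approach correlates the vote with its own linear form, and it is weakest when the weights nearly produce ties. We instead use convex duality to find new weights that stay away from all integer vectors with even sum and almost reproduce the vote. The geometry of this lattice then controls their characteristic function. The exact constant $2/\pi$ remains open.
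\end{abstract}

\section{Introduction}

Weighted majority votes are a standard way to combine binary opinions, whether these come from voters, annotators, or weak classifiers. The mean of such a vote and its correlations with the individual ballots determine it completely~\cite{Chow61}. The sum of the squares of these numbers measures how well a linear function predicts the outcome, and it governs how much of the outcome survives heavy noise.

For a large unweighted vote, the central limit theorem shows that this sum tends to $2/\pi$. Benjamini, Kalai, and Schramm~\cite[Remark~3.7]{BKS99} conjectured that no choice of weights gives less; see also~\cite[Conjecture~5.3]{ODonnell14}. Normal approximation does not answer the question. A few weights may dominate, and even among comparable weights, ties create an error as large as the margin by which the conjecture holds.

We treat ties as an arithmetic property of the weights and remove them by changing the weights. This brings the lower bound to within $0.0067$ of the conjectured value.

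\subsection{Problem formulation}

Let $X$ be uniform on $\{\pm1\}^n$. A \emph{halfspace} is a function $f(x)=\sgn(a_0+\ip ax)$ with values in $\{\pm1\}$, and its weight on degrees zero and one is
\[
W(f)=\E[f(X)]^2+\sum_{j=1}^n\E[f(X)X_j]^2 .
\]

\paragraph{Normalization.}
A small change in $a_0$ removes all zeros of $a_0+\ip ax$ on the cube without changing $f$. The function $x_0f(x_0x)=\sgn(a_0x_0+\ip ax)$ then has the same value of $W$, and we may append coordinates of weight zero. In proofs we therefore assume that
\begin{equation}\label{eq:normal}
f(x)=\sgn\ip ax,\qquad \ip ax\neq0\ \text{ on }\{\pm1\}^n,\qquad n\ge3 .
\end{equation}

\paragraph{Test vectors.}
Let $\|b\|_2\le1$ and let $G$ be a standard normal variable independent of $X$. The variable
\begin{equation}\label{eq:S}
S=\ip bX+\sigma G,\qquad \sigma^2=1-\|b\|_2^2,
\end{equation}
has unit variance, and Cauchy--Schwarz gives
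\begin{equation}\label{eq:CS}
\sqrt{W(f)}\ge \ip{\E[f(X)X]}{b}=\E[f(X)S].
\end{equation}
The classical choice $b=a/\|a\|_2$ makes the right side equal to $\E|S|$. We look for a better $b$.

\subsection{Summary of results and implications}

\begin{theorem}\label{thm:main}
Every halfspace $f:\{\pm1\}^n\to\{\pm1\}$ satisfies $W(f)\ge0.63$.
\end{theorem}

Table~\ref{tab:history} compares this with earlier bounds.

\begin{table}[ht]
\centering
\begin{tabular}{ll}
\toprule
Source & Lower bound on $W(f)$\\
\midrule
Gotsman and Linial~\cite{GL94} & $1/2$\\
De, Diakonikolas, and Servedio~\cite{DDS16} & $1/2+\epsilon$ for a universal $\epsilon>0$\\
Fang and Wang~\cite{FW26} & $0.5510\ldots$\\
Theorem~\ref{thm:main} & $0.63$\\
\midrule
Conjectured optimum~\cite{BKS99} & $0.6366\ldots$\\
\bottomrule
\end{tabular}
\caption{Bounds valid for all halfspaces.}\label{tab:history}
\end{table}

\paragraph{Weights without ties.}
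Section~\ref{sec:example} explains the idea in an example. Proposition~\ref{prop:push} then chooses $b$ by a convex program whose constraints keep the line through $b$ away from integer vectors with even sum. The optimality conditions show that $f(X)$ and $\sgn S$ disagree only on large deviation events.

\paragraph{Peaks of the characteristic function.}
In Section~\ref{sec:general} we bound $\E|S|$ through the characteristic function of $S$. Its central peak gives a gain over the Gaussian value. Every other peak gives a loss, which we charge to the time that the line through $b$ spends in a Voronoi cell of the lattice. Apart from evaluating elementary formulas, the only numerical work is the quadrature of about thirty explicit one-dimensional integrals, whose values we list.

\paragraph{Noise and elections.}
Section~\ref{sec:consequences} shows that every halfspace has noise stability at least $0.63\rho$ at correlation $\rho$. It also shows that every tie-free weighted majority rule produces a Condorcet winner among three candidates with probability at least $0.9075$.

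\subsection{Related work}

The bound $1/2$ follows from~\eqref{eq:CS} and Szarek's sharp Khintchine inequality~\cite{Szarek76,GL94}. De, Diakonikolas, and Servedio~\cite{DDS16} improve it by proving a stability version of that inequality and treating its near-extremizers separately. Fang and Wang~\cite{FW26}, whose result is the closest to ours, obtain $0.551$ from coefficient-dependent Khintchine bounds and conditioning on the two largest weights. Outside a neighborhood of Szarek's extremizer, both arguments use $b=a/\|a\|_2$. That choice cannot prove more than $9/16$, as perturbations of $a=(1,1,1,1)$ show.

We use Haagerup's~\cite{Haagerup81} representation of $\E|S|$ as an integral of a product of cosines. His bound and the estimate of Yu~\cite{Yu26} give $W(f)\ge2/\pi-O(\|a\|_\infty^2/\|a\|_2^2)$ under~\eqref{eq:normal}, which is useful when all weights are small. The principle that a Rademacher sum is spread out when the line through its weights avoids integer points comes from Littlewood--Offord theory~\cite{Halasz77,RV08}. Replacing a linear form by a more convenient one with the same signs appears in Frank and Tardos~\cite{FT87}. Diakonikolas and Servedio~\cite{DS13} do this for halfspaces in order to gain anticoncentration. Our replacement may change some signs, and we bound the resulting error with Eaton's comparison inequality~\cite{Eaton74}.

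\paragraph{Notation.}
We write $y_+=\max\{y,0\}$, $y_-=(-y)_+$, and $g(v)=e^{-v^2/2}$. The checkerboard lattice is $D_n=\{m\in\Z^n:\sum_jm_j\text{ is even}\}$. For $m\in D_n$, the number $N_m=\|m\|_2^2$ is an even integer, and so is $\ip mx$ for every $x\in\{\pm1\}^n$.

\section{A vote with many ties}\label{sec:example}

Let $n$ be odd and let $f$ follow $x_1+x_2$, breaking ties by a majority of the remaining voters. Put $Z=(n-2)^{-1/2}\sum_{j\ge3}X_j$, so that $f(X)=\sgn(X_1+X_2+sZ)$ for all small $s>0$. For any $s\ge0$, the squared correlation of $f(X)$ with $X_1+X_2+sZ$ tends to
\[
\frac{(1+s/\sqrt{2\pi})^2}{2+s^2}\qquad\text{as }n\to\infty .
\]
At $s=0$ this is $1/2$. At $s=\sqrt{2/\pi}$ it is $\frac12+\frac1{2\pi}=0.659\ldots$, which exceeds $2/\pi$.

Two effects explain the improvement. The limiting characteristic function $\cos^2(t)e^{-s^2t^2/2}$ has a peak at $t=\pi$ when $s=0$, and raising $s$ to $\sqrt{2/\pi}$ lowers its value there from $1$ to $0.04$. Meanwhile the sign of the form changes with probability only $0.003$, because a nonzero value of $X_1+X_2$ is at least $2$ in magnitude. For general weights there is no evident tie-breaker to amplify, and several integer vectors may play the role of $(1,1,0,\dots,0)$ at once.

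\section{General weights}\label{sec:general}

We first fix how high a peak at frequency $t$ may be. Let
\[
\eta(t)=\frac{t^{1/5}}{12},
\]
and for even $N\ge2$ let $\tau_N$ be the unique solution in $[1,\infty)$ of
\begin{equation}\label{eq:tau}
\exp\big((\tau^2-\pi^2N)/2\big)=\eta(\tau).
\end{equation}
Uniqueness holds because $\tau^2-2\log\eta(\tau)$ is increasing on $[1,\infty)$. The sequence $\tau_N$ is increasing, with
\[
\tau_2=3.9134\ldots,\quad \tau_4=5.9347\ldots,\quad \tau_6=7.4195\ldots,\quad \tau_8=8.651\ldots,\quad \tau_{10}=9.728\ldots .
\]
For nonzero $m\in D_n$ we abbreviate $\tau_m=\tau_{N_m}$. Given $b$, put $T_m=\pi\ip mb$. We call $b$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
\|b\|_2\le1\qquad\text{and}\qquad T_m\le\tau_m\ \text{ for all }m\in D_n\setminus\{0\},
\end{equation}
and we call $m$ \emph{tight} if $T_m=\tau_m$.

\subsection{Master results}

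Our first result finds an admissible test vector for any halfspace. The proof is in Appendix~\ref{app:push}.

\begin{proposition}\label{prop:push}
For $f$ as in~\eqref{eq:normal}, there is an admissible $b\ne0$ such that the variable~\eqref{eq:S} satisfies
\[
\sqrt{W(f)}\ge\E|S|-\frac1\pi\sum_{m\textup{ tight}}\frac{\eta(\tau_m)}{\tau_m^2}.
\]
\end{proposition}

Fix this $b$. The right side is invariant under permutations and sign changes of $b$, so we may assume $b_1\ge\dots\ge b_n\ge0$. Define
\[
\varphi(t)=\E e^{itS}=e^{-\sigma^2t^2/2}\prod_j\cos(b_jt),\qquad
\kappa=\sum_jb_j^4,\qquad \beta=\frac{b_1+b_2}{2}.
\]
Convexity and the constraint for $m=e_1+e_2$ give
\begin{equation}\label{eq:beta}
2\beta^4\le\kappa,\qquad \beta\le\frac{\tau_2}{2\pi}<0.623,\qquad 2\beta^4<0.301 .
\end{equation}

\paragraph{Cells.}
For $m\in D_n$ and $y=tb-\pi m$,
\begin{equation}\label{eq:dist}
\sigma^2t^2+\|y\|_2^2=t^2-2tT_m+\pi^2N_m .
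\end{equation}
Thus $\pi m$ is a nearest point of $\pi D_n$ to $tb$ exactly when $m$ maximizes $2tT_m-\pi^2N_m$. The upper envelope of these affine functions of $t$ divides $(0,\infty)$ into bounded intervals, which we take closed in $(0,\infty)$. For each interval we pick one maximizer $m$, call it a \emph{cell}, and denote the interval by $J_m$. The first cell is $m=0$. At a breakpoint between consecutive cells $m$ and $m'$, we have $\pi^2(N_{m'}-N_m)=2t(T_{m'}-T_m)>0$. Hence \emph{there is at most one cell for each value of $N_m$}.

The function $\varphi$ must be small near the ends of a cell. To quantify this, let
\[
\chi(y)=e^{y^2/2}\cos y\quad(|y|\le\pi/2),\qquad H(z)=\chi\big((\pi/2-z)_+\big)^2\quad(z\ge0).
\]
The function $\chi$ is even and log-concave with $\chi(0)=1$, so $H$ is nondecreasing from $0$ to $1$.

\begin{lemma}\label{lem:cells}
\begin{enumerate}[label=(\roman*)]
\item If $m$ is a cell with $N_m\ge4$, then $J_m\subset[\pi,\infty)$.
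\item Every tight $m$ is a cell. It satisfies $\pi^2N_m-T_m^2\le4.43$ and $J_m\supset[T_m-0.7,T_m+0.7]$.
\item If $t\in J_m$ and $\varphi(t)>0$, then $\|tb-\pi m\|_\infty<\pi/2$.
\item If $m\neq0$ is a cell and $t\in J_m$, then
\[
\varphi(t)_+\le e^{(T_m^2-\pi^2N_m)/2}\,g(t-T_m)\,H\big(\beta\operatorname{dist}(t,\partial J_m)\big).
\]
\end{enumerate}
\end{lemma}

See Appendix~\ref{app:cells} for the proof. We assign each nonzero cell the \emph{cost}
\[
C_m=\int_{J_m}\frac{\varphi(t)_+}{t^2}\,dt+\ind{m\text{ tight}}\frac{\eta(\tau_m)}{2\tau_m^2},
\qquad\text{and put}\qquad C=\sum_{\text{cells }m\ne0}C_m .
\]
The cell $m=0$ works in our favor, as we show in Appendix~\ref{app:central}.

\begin{proposition}\label{prop:central}
With $\bar\kappa=\min\{\kappa,1/3\}$,
\[
\sqrt{W(f)}\ge\frac2\pi\Big(\sqrt{\frac\pi2}+0.1044\,\bar\kappa-C\Big).
\]
\end{proposition}

\subsection{The total cost}

We bound the late cells together and the early cells one at a time. Define
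\begin{equation}\label{eq:constants}
(\beta_0,k,c)=\begin{cases}(0.52,\ 0.615,\ 2)&\text{if }\beta\le0.52,\\ (0.623,\ 0.67,\ 1.95)&\text{otherwise.}\end{cases}
\end{equation}

\begin{proposition}\label{prop:late}
For every even $N\ge4$,
\[
\sum_{\textup{cells }m:\,N_m\ge N}C_m\le R_N:=\eta(\tau_N)\Big(\frac{5k}{4\tau_N}+\frac{10c}{9\tau_N^2}+\frac{51}{14\tau_N^3}\Big).
\]
\end{proposition}

For the early cells define, with $\zeta=(z/2)^{1/4}$,
\begin{align*}
\mu_2(z)&=\zeta\int_{\pi/2}^{3\pi/2}\frac{\cos^2u}{u^2}\exp\Big(u^2-\frac{u^2}{2\zeta^2}\Big)du,\\
Q_N(T)&=\int_\pi^\infty\exp\Big(tT-\frac{t^2+\pi^2N}2\Big)\frac{dt}{t^2},\qquad
\mu_N(z)=Q_N\big(\pi N^{3/4}z^{1/4}\big)\quad(N\ge4).
\end{align*}

\begin{lemma}\label{lem:early}
Every $m\in D_n$ satisfies $T_m\le\pi N_m^{3/4}\kappa^{1/4}$. Let $m$ be a cell that is not tight. If $N_m=2$, then $C_m\le\mu_2(2\beta^4)$. If $N_m=N\ge4$, then $C_m\le Q_N(T_m)\le\mu_N(\kappa)$. The functions $\mu_N$, $N\ge2$, are increasing, and they are convex on $[0.08,0.301]$.
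\end{lemma}

We prove these two statements in Appendices~\ref{app:late} and~\ref{app:early}. An early cell can be expensive only when $\kappa$ is large, and in that case the gain in Proposition~\ref{prop:central} is large too. Appendix~\ref{app:budget} makes this balance quantitative.

\begin{proposition}\label{prop:budget}
Every admissible $b\ne0$ has $C\le0.0065+0.1044\,\bar\kappa$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:central} and~\ref{prop:budget} give
$\sqrt{W(f)}\ge\frac2\pi(\sqrt{\pi/2}-0.0065)>0.79374$, and $0.79374^2>0.63$.
\end{proof}

\section{Consequences for noise and voting}\label{sec:consequences}

Let $X'$ be obtained from $X$ by flipping each coordinate independently with probability $(1-\rho)/2$. The noise stability of $f$ is
$\mathsf{Stab}_\rho(f)=\E[f(X)f(X')]=\sum_A\rho^{|A|}\widehat f(A)^2$. Keeping only the terms with $|A|\le1$ gives the following.

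\begin{corollary}
Every halfspace satisfies $\mathsf{Stab}_\rho(f)\ge0.63\rho$ for $0\le\rho\le1$.
\end{corollary}

For simple majority the stability tends to $\frac2\pi\arcsin\rho$, so no constant above $2/\pi$ is possible.

Now let voters rank three candidates independently and uniformly, and decide each pairwise contest by the same odd function $f$. Kalai's formula~\cite{Kalai02} states that a Condorcet winner exists with probability $\frac34+\frac34\mathsf{Stab}_{1/3}(f)$.

\begin{corollary}
Under any weighted majority rule without ties, a Condorcet winner among three candidates exists with probability at least $0.9075$.
\end{corollary}

The limit for simple majority is $0.9122\ldots$. No weighting of the voters can therefore exceed its limiting probability of a cycle by as much as half a percentage point.

\section{Discussion}

The infimum of $W$ over all halfspaces lies in $[0.63,2/\pi]$. We have not proved that it equals $2/\pi$. The entire shortfall is the additive constant $0.0065$ in Proposition~\ref{prop:budget}.

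Two steps are visibly wasteful. Proposition~\ref{prop:push} bounds the sign errors by a tail estimate alone, and ignores that they typically also require $\ip mX$ to take one particular value. Lemma~\ref{lem:cells} treats every cell boundary as if the two largest weights had caused it. We do not know whether repairing these steps suffices for the sharp constant. It would also be interesting to see whether changing the weights helps with the stronger conjecture $\mathsf{Stab}_\rho(f)\ge\frac2\pi\arcsin\rho$.

\begin{thebibliography}{99}\small
\bibitem{BKS99} I.~Benjamini, G.~Kalai, and O.~Schramm. Noise sensitivity of Boolean functions and applications to percolation. \emph{Publ. Math. IH\'ES}, 90:5--43, 1999.
\bibitem{Chow61} C.~K. Chow. On the characterization of threshold functions. In \emph{Symposium on Switching Circuit Theory and Logical Design}, pages 34--38, 1961.
\bibitem{CS99} J.~H. Conway and N.~J.~A. Sloane. \emph{Sphere Packings, Lattices and Groups}. Springer, third edition, 1999.
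\bibitem{DDS16} A.~De, I.~Diakonikolas, and R.~A. Servedio. A robust Khintchine inequality, and algorithms for computing optimal constants in Fourier analysis and high-dimensional geometry. \emph{SIAM J. Discrete Math.}, 30:1058--1094, 2016.
\bibitem{DS13} I.~Diakonikolas and R.~A. Servedio. Improved approximation of linear threshold functions. \emph{Comput. Complexity}, 22:623--677, 2013.
\bibitem{Eaton74} M.~L. Eaton. A probability inequality for linear combinations of bounded random variables. \emph{Ann. Statist.}, 2:609--614, 1974.
\bibitem{FW26} X.~Fang and T.~Wang. A two-regime Khintchine inequality and an improved bound on the degree-1 Fourier weight for linear threshold functions. arXiv:2608.27908, 2026.
\bibitem{FT87} A.~Frank and \'E.~Tardos. An application of simultaneous diophantine approximation in combinatorial optimization. \emph{Combinatorica}, 7:49--65, 1987.
\bibitem{GL94} C.~Gotsman and N.~Linial. Spectral properties of threshold functions. \emph{Combinatorica}, 14:35--50, 1994.
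\bibitem{Haagerup81} U.~Haagerup. The best constants in the Khintchine inequality. \emph{Studia Math.}, 70:231--283, 1981.
\bibitem{Halasz77} G.~Hal\'asz. Estimates for the concentration function of combinatorial number theory and probability. \emph{Period. Math. Hungar.}, 8:197--211, 1977.
\bibitem{Kalai02} G.~Kalai. A Fourier-theoretic perspective on the Condorcet paradox and Arrow's theorem. \emph{Adv. Appl. Math.}, 29:412--426, 2002.
\bibitem{ODonnell14} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem{RV08} M.~Rudelson and R.~Vershynin. The Littlewood--Offord problem and invertibility of random matrices. \emph{Adv. Math.}, 218:600--633, 2008.
\bibitem{Szarek76} S.~J. Szarek. On the best constants in the Khinchin inequality. \emph{Studia Math.}, 58:197--208, 1976.
\bibitem{Yu26} L.~Yu. A sharp small-coefficient variant of Khintchine's inequality and the sharp $\pi/2$ theorem. arXiv:2608.29703, 2026.
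\end{thebibliography}

\appendix

\section{Technical lemmas}

The three lemmas here concern one-dimensional quantities and do not involve $f$.

\begin{lemma}\label{lem:tail}
Let $Y$ be a linear combination of $X_1,\dots,X_n,G$ with variance $s$. Then
$\E(Y-2\pi)_+\le3.14\cdot10^{-7}e^{2s}$.
\end{lemma}

\begin{lemma}\label{lem:gain}
For $p\ge3$,
\[
\int_0^\infty\Big(1-\cos^p(t/\sqrt p)\,\ind{t<\pi\sqrt p/2}\Big)\frac{dt}{t^2}\ge\sqrt{\frac\pi2}\Big(1+\frac1{12p}\Big).
\]
\end{lemma}

\begin{lemma}\label{lem:half}
For either pair $(\beta_0,k)$ in~\eqref{eq:constants}, the function
\[
F(V)=kV-\int_0^Vg(v)H\big(\beta_0(V-v)\big)\,dv
\]
satisfies $F(V)\ge0$ for $V\ge0$ and $F(V)\ge1/4$ for $V\ge0.7$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:tail}}

Assume $s>0$. Put $u=2\pi-1$ and $h(y)=(y-u)_+^3$. Since $(z-1)/z^3\le4/27$ for $z>0$, we have $(y-2\pi)_+\le\frac4{27}h(y)$.

We recall Eaton's argument. The derivative of $w\mapsto h(y+\sqrt w)+h(y-\sqrt w)$ is the average of $h''$ over $[y-\sqrt w,y+\sqrt w]$. This is nondecreasing in $w$ because $h''$ is convex. By Jensen's inequality, replacing one $X_j$ by a standard normal variable cannot decrease $\E h(Y)$. Hence $\E h(Y)\le\E h(\sqrt sG)$.

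For $x>0$, write $s=xe^w/2$. Then
\[
\frac{e^{-x^2/(2s)-2s}}{\sqrt{2\pi s}}=\frac{e^{-2x\cosh w-w/2}}{\sqrt{\pi x}}
\le\frac{e^{-2x-xw^2-w/2}}{\sqrt{\pi x}}\le\frac{e^{-2x+1/(16x)}}{\sqrt{\pi x}} .
\]
Let $Z$ have density $\frac83z^3e^{-2z}$ on $(0,\infty)$, so that $\E[1/Z]=2/3$. The function $w\mapsto(u+1/w)^{-1/2}$ is concave, which gives $\E(u+Z)^{-1/2}\le(u+3/2)^{-1/2}$. Substituting $x=u+z$, we obtain
\[
\E(Y-2\pi)_+\le\frac4{27}\cdot\frac38\cdot\frac{e^{-2u+1/(16u)}}{\sqrt{\pi(u+3/2)}}\,e^{2s}\le3.14\cdot10^{-7}e^{2s}.
\]

\subsection{Proof of Lemma~\ref{lem:gain}}

Let $q=1/p$, and let $U$ have density proportional to $\cos^{p-1}u$ on $[-\pi/2,\pi/2]$. After integration by parts, the left side equals
\begin{equation}\label{eq:parts}
\sqrt p\int_0^{\pi/2}\cos^{p-1}u\,\frac{\sin u}u\,du=\sqrt{\frac\pi2}\;A\;\E\frac{\sin U}U,
\qquad A=\frac{\sqrt{p/2}\;\Gamma(p/2)}{\Gamma((p+1)/2)} .
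\end{equation}
We use two classical consequences of the beta integral and the product formula for $\Gamma$:
\[
\log A=\int_0^\infty e^{-pw}\frac{\tanh(w/2)}{2w}\,dw,\qquad
\E\cos(zU)=\prod_{j\ge0}\Big(1-\frac{z^2}{(p+1+2j)^2}\Big).
\]
The first, with $\tanh x\ge x-x^3/3$, gives $\log A\ge q/4-q^3/24$. For $q\le1/3$ this implies
\[
A\ge1+\frac q4+\frac{q^2}{32}-\frac{q^3}{22}.
\]
The second, with $w/\sinh w\le1-w^2/6+7w^4/360$, gives
\begin{align*}
v:=\E U^2&=2\sum_{j\ge0}(p+1+2j)^{-2}=\int_0^\infty\frac{we^{-pw}}{\sinh w}\,dw\le q-\frac{q^3}3+\frac{7q^5}{15}\le q-0.28q^3,\\
\E U^4&=3v^2-12\sum_{j\ge0}(p+1+2j)^{-4}\ge3v^2-6\int_p^\infty x^{-4}dx=3v^2-2q^3 .
\end{align*}
On $[-\pi/2,\pi/2]$ we have $\sin u/u\ge1-u^2/6+u^4/128$. The expression $-v/6+3v^2/128$ is decreasing for $v\le1$, so
\[
\E\frac{\sin U}U\ge1-\frac v6+\frac{3v^2-2q^3}{128}\ge1-\frac q6+\frac{3q^2}{128}+\frac{q^3}{38}.
\]
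The product of the two lower bounds is at least $1+q/12+q^2(0.013-0.019q)\ge1+q/12$. Now apply~\eqref{eq:parts}.

\subsection{Proof of Lemma~\ref{lem:half}}

For $0<z<\pi/2$ and $y=\pi/2-z$,
\[
H'(z)=2(\sin y-y\cos y)\cos(y)\,e^{y^2}.
\]
We have $\sin y-y\cos y=\frac{y^3}3\prod_l(1-y^2/y_l^2)$, where the $y_l>\pi$ are the positive roots of $\tan y=y$. Therefore $(\log H')''\le-3/y^2-1+2<0$, and $\xi(v)=\beta_0H'(\beta_0v)$ is a log-concave probability density on $[0,\infty)$.

Now $k-F'(V)=\int_0^Vg(v)\xi(V-v)\,dv$ is a convolution of log-concave functions. It is thus log-concave, and it vanishes at $0$ and at infinity. So $F$ first increases, then decreases on at most one interval, and then increases. Moreover,
\[
F''(V)=-\xi(V)+\int_0^Vvg(v)\xi(V-v)\,dv\le e^{-1/2}.
\]
Quadrature gives $F(0.7)>0.26$ in both cases, and the following values to three decimals.
\begin{center}
\begin{tabular}{lcccc}
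\toprule
$\beta_0V$ & $0.7$ & $0.8$ & $0.9$ & $1.0$\\
\midrule
$F(V)$ for $\beta_0=0.52$ & $0.260$ & $0.255$ & $0.260$ & $0.279$\\
$F(V)$ for $\beta_0=0.623$ & $0.261$ & $0.255$ & $0.255$ & $0.264$\\
\bottomrule
\end{tabular}
\end{center}
The unique interior local minimum of $F$ therefore lies in the tabulated range, within $0.1$ of a tabulated value of $V$. By the bound on $F''$, its value is at least $0.254-\frac12e^{-1/2}(0.1)^2>1/4$. Together with $F(0)=0$ and $F(0.7)>1/4$, this proves both claims.

\section{Proofs of the master results}

\subsection{Proof of Proposition~\ref{prop:push}}\label{app:push}

Let $b$ maximize $\ip ab$ over the admissible set. If $\tau_m>12^5$, then $\eta(\tau_m)>1$, so~\eqref{eq:tau} gives $\tau_m>\pi\|m\|_2$. The constraint for such an $m$ holds strictly on the whole unit ball. Only finitely many constraints remain, and $0$ satisfies them strictly. Thus $b\ne0$, and the Karush--Kuhn--Tucker conditions give
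\[
a=\alpha b+\sum_{m\text{ tight}}\alpha_mm,\qquad\alpha,\alpha_m\ge0,\qquad\alpha\sigma=0 .
\]

Suppose that $f(X)=1$ and $S<0$. Either $\alpha=0$ or $\ip bX=S$, so $\alpha\ip bX\le0$. Since $\ip aX>0$, some tight $m$ has $\ip mX>0$, and hence $\ip mX\ge2$. For this $m$, the variable $Y_m=\pi\ip mX-\tau_mS$ satisfies $Y_m-2\pi\ge\tau_mS_-$. We conclude that
\[
S_-\ind{f(X)=1}\le\sum_{m\text{ tight}}\frac{(Y_m-2\pi)_+}{\tau_m}.
\]
For tight $m$, the variance of $Y_m$ is $\pi^2N_m-2\tau_mT_m+\tau_m^2=-2\log\eta(\tau_m)$. By the symmetry $(X,G)\mapsto(-X,-G)$ and Lemma~\ref{lem:tail},
\[
\E|S|-\E[f(X)S]=4\,\E[S_-\ind{f(X)=1}]\le4\cdot3.14\cdot10^{-7}\sum_{m\text{ tight}}\frac{\eta(\tau_m)^{-4}}{\tau_m}.
\]
Finally, $\eta(\tau)^{-4}=12^5\eta(\tau)/\tau$ and $4\cdot3.14\cdot10^{-7}\cdot12^5<1/\pi$. The result follows from~\eqref{eq:CS}.

\subsection{Proof of Lemma~\ref{lem:cells}}\label{app:cells}

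Write $y=tb-\pi m$.

(i) For $t\in J_m$, comparison with the lattice point $0$ gives $2tT_m\ge\pi^2N_m$. As $T_m\le\pi\sqrt{N_m}$, we get $t\ge\pi\sqrt{N_m}/2\ge\pi$.

(ii) For tight $m$, we have $\pi^2N_m-T_m^2=-2\log\eta(\tau_m)\le-2\log\eta(\tau_2)<4.43$. If $|t-T_m|\le0.7$, then~\eqref{eq:dist} gives $\|y\|_2^2\le4.92<\pi^2/2$. Distinct points of $\pi D_n$ are at least $\pi\sqrt2$ apart, so $\pi m$ is the unique nearest point.

(iii) If $\varphi(t)>0$, then no coordinate of $tb/\pi$ is a half-integer. So $tb/\pi$ has a unique nearest point $m'$ in $\Z^n$. The sign of $\varphi(t)$ is $(-1)^{\sum_jm_j'}$, which forces $m'\in D_n$ and hence $m'=m$.

(iv) We may assume $\varphi(t)>0$. By (iii) and~\eqref{eq:dist},
\begin{equation}\label{eq:phi}
\varphi(t)=e^{(T_m^2-\pi^2N_m)/2}\,g(t-T_m)\prod_j\chi(y_j).
\end{equation}
The Voronoi region of the origin in $\pi D_n$ is $\{y:|y_i|+|y_j|\le\pi\text{ for all }i\ne j\}$~\cite[Ch.~21]{CS99}. At an endpoint of $J_m$ the nearest lattice point is not unique, so one of these inequalities is an equality there. With $\delta=\operatorname{dist}(t,\partial J_m)$, it follows that $|y_i|+|y_j|\ge\pi-2\beta\delta$ at time $t$, for some $i\neq j$. By log-concavity,
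\[
\chi(y_i)\chi(y_j)\le\chi\Big(\frac{|y_i|+|y_j|}2\Big)^2\le H(\beta\delta).
\]
The other factors $\chi(y_l)$ in~\eqref{eq:phi} are at most $1$.

\subsection{Proof of Proposition~\ref{prop:central}}\label{app:central}

We have $\E|S|=\frac2\pi\int_0^\infty(1-\varphi(t))t^{-2}dt$ and $\varphi\le\varphi_+$. Every tight vector is a cell, so Proposition~\ref{prop:push} gives
\[
\frac\pi2\sqrt{W(f)}\ge\int_0^\infty\frac{1-\varphi(t)_+\ind{t\in J_0}}{t^2}\,dt-C .
\]
Let $t\in J_0$ with $\varphi(t)>0$. By Lemma~\ref{lem:cells}(iii), $t\sqrt{\bar\kappa}\le tb_1<\pi/2$. Expand $-\log\cos y=y^2/2+\sum_{l\ge2}d_ly^{2l}$, where all $d_l$ are positive. Jensen's inequality for the probability weights $\sigma^2,b_1^2,\dots,b_n^2$ gives $\sum_jb_j^{2l}\ge\kappa^{l-1}\ge\bar\kappa^{l-1}$ for $l\ge2$. Therefore $\varphi(t)\le\cos^p(t/\sqrt p)$ with $p=1/\bar\kappa$. Lemma~\ref{lem:gain} and the inequality $\sqrt{\pi/2}/12>0.1044$ complete the proof.

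\section{Proofs of the cost bounds}

\subsection{Proof of Proposition~\ref{prop:late}}\label{app:late}

For each nonzero cell, let $\nu_m$ be the measure on $J_m$ with density $g(t-T_m)H(\beta_0\operatorname{dist}(t,\partial J_m))$, together with an atom of mass $1/2$ at $T_m$ if $m$ is tight. Put $\nu=\sum_m\nu_m$ and $\lambda_m=e^{(T_m^2-\tau_m^2)/2}$. Since $0<T_m\le\tau_m$, we have $\lambda_m\le1$. By Lemma~\ref{lem:cells}(iv) and~\eqref{eq:tau},
\begin{equation}\label{eq:cost-nu}
C_m\le\eta(\tau_m)\lambda_m\int t^{-2}\,d\nu_m(t).
\end{equation}

\paragraph{Part 1. Mass of an interval.}
Cut $J_m$ into two halves at its point nearest to $T_m$, discarding a half of length zero. If $m$ is tight, give each half an atom of mass $1/4$. In that case both halves have length at least $0.7$. Lemma~\ref{lem:half} now shows that a half of length $V$ carries mass at most $kV$.

Let $e_k=\int_0^\infty(g(v)-k)_+dv$. Any subinterval $I$ of a half carries mass at most $k|I|+e_k+1/4$. A closed interval meets at most two halves that it does not contain. Hence every closed interval $I$ satisfies
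\begin{equation}\label{eq:interval}
\nu(I)\le k|I|+2e_k+\tfrac12 .
\end{equation}
We have $e_{0.615}<0.241$ and $e_{0.67}<0.190$, so $\sqrt{\pi/2}+\frac12+e_k\le c$ in both cases.

\paragraph{Part 2. Cells beyond a given frequency.}
For $s\ge\pi$, let $\nu^s$ be the sum of $\lambda_m\nu_m$ over the cells with $N_m\ge4$ and $\tau_m\ge s$. This measure is supported on $[\pi,\infty)$ and has no atoms below $s$. For such a cell and $0<t<s$, admissibility gives
\[
\lambda_mg(t-T_m)=e^{tT_m-(t^2+\tau_m^2)/2}\le g(\tau_m-t)\le g(s-t).
\]
So $\nu^s$ has density at most $g(s-t)$ below $s$. Let $v_0>0$ solve $g(v_0)=k$. We use the density bound below $s-v_0$ and~\eqref{eq:interval} on $[s-v_0,t]$. For $t\ge s$ this gives
\[
\nu^s((0,t])\le\int_{v_0}^\infty g(v)\,dv+k(t-s+v_0)+2e_k+\tfrac12\le c+k(t-s).
\]
Next, for $\pi\le t=s-v\le s$ we have $s^3(t^{-2}-s^{-2})=2v+3v^2/t+v^3/t^2$. Therefore
\begin{equation}\label{eq:left}
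\int_\pi^sg(s-t)\Big(\frac1{t^2}-\frac1{s^2}\Big)dt\le\frac1{s^3}\int_0^\infty g(v)\Big(2v+\frac{3v^2}\pi+\frac{v^3}{\pi^2}\Big)dv\le\frac{3.4}{s^3}.
\end{equation}
Combining the last two bounds,
\begin{equation}\label{eq:layer}
\int\frac{d\nu^s(t)}{t^2}=\int_{t<s}\Big(\frac1{t^2}-\frac1{s^2}\Big)d\nu^s(t)+\int_s^\infty\frac{2\nu^s((0,t])}{t^3}\,dt
\le L(s):=\frac ks+\frac c{s^2}+\frac{3.4}{s^3}.
\end{equation}

\paragraph{Part 3. Summing over heights.}
For $N_m\ge N$, write $\eta(\tau_m)=\eta(\tau_N)+\int_{\tau_N}^{\tau_m}\eta'(s)\,ds$. By~\eqref{eq:cost-nu} and~\eqref{eq:layer},
\[
\sum_{N_m\ge N}C_m\le\eta(\tau_N)L(\tau_N)+\int_{\tau_N}^\infty L(s)\eta'(s)\,ds .
\]
Since $\int_\tau^\infty s^{-j}\eta'(s)\,ds=\eta(\tau)\tau^{-j}/(5j-1)$, the right side equals $R_N$.

\subsection{Proof of Lemma~\ref{lem:early}}\label{app:early}

As $|m_j|^{4/3}\le m_j^2$ for integers, H\"older's inequality gives $T_m\le\pi\|m\|_{4/3}\|b\|_4\le\pi N_m^{3/4}\kappa^{1/4}$. For $N_m\ge4$, the bound on $C_m$ follows from parts (i) and (iv) of Lemma~\ref{lem:cells}.

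A cell with $N_m=2$ maximizes $T_m$ among vectors of that norm, so we may take $m=e_1+e_2$ and $T_m=2\pi\beta$. Wherever $\varphi(t)>0$ on $J_m$, we have $|\beta t-\pi|<\pi/2$ and $\chi(y_1)\chi(y_2)\le\chi(\beta t-\pi)^2$. Then~\eqref{eq:phi} gives
\begin{equation}\label{eq:first}
\varphi(t)\le\cos^2(\beta t)\,e^{-(1-2\beta^2)t^2/2}.
\end{equation}
The substitution $u=\beta t$ yields $C_m\le\mu_2(2\beta^4)$.

Monotonicity is clear, and we check convexity under the integral sign. For $N\ge4$, the integrand is proportional to $e^x$ with $x=\pi tN^{3/4}z^{1/4}$. Its second derivative in $z$ has the sign of $x-3$, which is positive for $z\ge0.08$. For $N=2$, the integrand is proportional to $z^{1/4}e^{-x}$ with $x=u^2/\sqrt{2z}$. Its second derivative has the sign of $x^2-2x-3/4$, which is positive because $x>3$ for $z\le0.301$.

\subsection{Proof of Proposition~\ref{prop:budget}}\label{app:budget}

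Write $B(x)=0.0065+0.1044x$, so that the goal is $C\le B(\bar\kappa)$. We use the following upper bounds, all in units of $10^{-3}$. The first table evaluates the formula for $R_N$, and the second comes from quadrature.
\begin{center}
\begin{tabular}{lcccc}
\toprule
 & $R_4$ & $R_6$ & $R_8$ & $R_{10}$\\
\midrule
$\beta\le0.52$ & 25.00 & 19.03 & 15.94 & 13.99\\
$\beta>0.52$ & 26.19 & 20.06 & &\\
\bottomrule
\end{tabular}

\medskip
\begin{tabular}{lcccccccc}
\toprule
$z$ & 0.08 & 0.1 & 0.136 & 0.146 & 0.175 & 0.188 & 0.21 & 0.301\\
\midrule
$\mu_2(z)$ & 0.03 & 0.09 & 0.38 & 0.52 & 1.17 & & 2.62 & 12.65\\
$\mu_4(z)$ & 0.03 & 0.08 & 0.53 & 0.87 & 3.30 & 5.81 & &\\
$\mu_6(z)$ & 0.01 & 0.08 & 2.85 & & & & &\\
$\mu_8(z)$ & 0.02 & 0.58 & & & & & &\\
\bottomrule
\end{tabular}
\end{center}
We also use $\mu_2(2\cdot0.52^4)\le0.00053$ and $Q_4(5.75)\le0.00335$.

By Lemma~\ref{lem:early}, a vector with $N_m=N$ can be tight only if $\kappa\ge\tau_N^4/(\pi^4N^3)$. For $N=2,4,6,8$, these thresholds exceed $0.3$, $0.198$, $0.144$, and $0.112$, respectively. This justifies each use of $\mu_N$ below, except where we note another reason that the cell is not tight.

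\paragraph{Case 1: $\kappa\le0.08$.}
Here $\beta\le0.52$ by~\eqref{eq:beta}. Let $N$ be the smallest even integer with $N\ge1/\kappa-2$, so that $N\ge12$. Then $\tau_N^2\ge\pi^2N-4.2\ge\pi^2/\kappa-24$, and so $\tau_N^{-2}\le0.126\kappa$. Substituting this into $R_N$ gives
\[
R_N\le0.028\kappa^{2/5}+0.034\kappa^{9/10}\le0.0056+0.104\kappa .
\]
The second inequality uses the tangent line of the concave middle expression at $\kappa=0.056$.

For the remaining cells, Lemma~\ref{lem:early} gives $\pi^2N_m-T_m^2\ge r(N_m)$, where $r(x)=\pi^2x(1-\sqrt{\kappa x})$. For each $d>0$, the function $x(1-\sqrt{x/(x+d)})$ is increasing.

If $N_m=N-2$, then $N_m\ge10$ and $\kappa<1/(N_m+2)$, so $r(N_m)\ge8.59$. By Lemma~\ref{lem:cells}(ii), this cell is not tight. Putting $T^2=\pi^2N_m-8.59\ge90$ and using~\eqref{eq:left},
\[
C_m\le Q_{N_m}(T)\le e^{-4.295}\Big(\frac{\sqrt{2\pi}}{T^2}+\frac{3.4}{T^3}\Big)\le0.00044 .
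\]
If $4\le N_m\le N-4$, then $N_m<1/\kappa-4$. Concavity of $r$ gives $r(N_m)\ge\min\{r(4),r(1/\kappa-4)\}\ge14.7$. These cells are not tight, and their total cost is at most $e^{-7.35}\int_\pi^\infty t^{-2}dt\le0.00021$. A cell with $N_m=2$ costs at most $\mu_2(0.08)\le0.00003$. In total, $C\le0.0063+0.104\kappa\le B(\kappa)$.

\paragraph{Case 2: $\kappa\ge0.08$ and $\beta\le0.52$.}
No vector with $N_m=2$ is tight, since $2\pi\beta<\tau_2$. Proposition~\ref{prop:late} and Lemma~\ref{lem:early} give the bounds in the next table. Each is convex in $\kappa$ and $B$ is affine, so it suffices to compare them at the endpoints. Endpoint values are again in units of $10^{-3}$.
\begin{center}
\begin{tabular}{llcc}
\toprule
Range of $\kappa$ & Bound on $C$ & At endpoints & $B$ at endpoints\\
\midrule
$[0.08,0.1]$ & $R_{10}+(\mu_2+\mu_4+\mu_6+\mu_8)(\kappa)$ & 14.08,\ 14.82 & 14.85,\ 16.94\\
$[0.1,0.136]$ & $R_8+(\mu_2+\mu_4+\mu_6)(\kappa)$ & 16.19,\ 19.70 & 16.94,\ 20.69\\
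$[0.136,0.188]$ & $R_6+0.00053+\mu_4(\kappa)$ & 20.09,\ 25.37 & 20.69,\ 26.12\\
$\kappa\ge0.188$ & $R_4+0.00053$ & 25.53 & 26.12\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Case 3: $\beta>0.52$ and no vector with $N_m=2$ is tight.}
Put $z=2\beta^4$, so that $0.146\le z\le\min\{\kappa,0.301\}$. Suppose first that there is no cell with $N_m=4$ and $T_m>5.75$. Then no cell with $N_m=4$ is tight, and we argue as in Case~2.
\begin{center}
\begin{tabular}{llcc}
\toprule
Range of $\kappa$ & Bound on $C$ & At endpoints & $B$ at endpoints\\
\midrule
$[0.146,0.175]$ & $R_6+\mu_2(\kappa)+\mu_4(\kappa)$ & 21.45,\ 24.53 & 21.74,\ 24.77\\
$[0.175,0.301]$ & $R_6+\mu_2(\kappa)+0.00335$ & 24.58,\ 36.06 & 24.77,\ 37.92\\
\bottomrule
\end{tabular}
\end{center}
For $\kappa>0.301$, the last endpoint bound still applies because $z\le0.301$.

Suppose instead that such a cell exists. If $m=2e_i$, then $b_i>0.915$ and $\bar\kappa=1/3$. Otherwise $m$ has four entries $\pm1$, so $b_1+\dots+b_4\ge1.83$. In both cases
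\[
\bar\kappa\ge z+2(0.915-\beta)^4 .
\]
The right side is at least $z+0.014$, because $\beta<0.623$. It exceeds $0.1949$ at $\beta=0.52$, and its derivative in $z$ is $1-((0.915-\beta)/\beta)^3\ge0.56$. So it is also at least $0.113+0.56z$. We compare these two affine bounds with the convex bound $C\le R_4+\mu_2(z)$.
\begin{center}
\begin{tabular}{llcc}
\toprule
Range of $z$ & Lower bound on $\bar\kappa$ & $R_4+\mu_2(z)$ at endpoints & $B$ at endpoints\\
\midrule
$[0.146,0.21]$ & $0.113+0.56z$ & 26.71,\ 28.81 & 26.83,\ 30.57\\
$[0.21,0.301]$ & $z+0.014$ & 28.81,\ 38.84 & 29.88,\ 39.38\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Case 4: a vector with $N_m=2$ is tight.}
Now $2\pi\beta=\tau_2$, so $\kappa\ge0.3$ and $B(\bar\kappa)\ge0.0378$. This vector is the first nonzero cell, and its interval contains $\tau_2$. By~\eqref{eq:first}, the part of its cost that comes from $t<\tau_2$ is at most
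\[
\int_{\pi/(2\beta)}^{\tau_2}\cos^2(\beta t)\,e^{-(1-2\beta^2)t^2/2}\,\frac{dt}{t^2}\le0.0063 .
\]
The cell is cut into halves at $\tau_2$, so its left half contributes only its atom to $[\tau_2,t]$. The argument for~\eqref{eq:interval} then gives
\[
\nu([\tau_2,t])\le k(t-\tau_2)+e_k+\tfrac12\le k(t-\tau_2)+0.7 .
\]
Write $\eta(\tau_m)=\eta(\tau_2)+\int_{\tau_2}^{\tau_m}\eta'(s)\,ds$ for every nonzero cell. Only cells with $N_m\ge4$ contribute to the integral term, so~\eqref{eq:layer} applies to it. We obtain
\[
C\le0.0063+\eta(\tau_2)\Big(\frac k{\tau_2}+\frac{0.7}{\tau_2^2}\Big)+\int_{\tau_2}^\infty L(s)\eta'(s)\,ds
\le0.0063+0.0238+0.0067<0.0378 .
\]
The four cases cover every admissible $b\neq0$, which proves the proposition.

\end{document}
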